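\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbr}{{\mathbb R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\hr}{\widehat{\rho}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\pto}{\stackrel{p}{\to}}

\begin{document}

\title[Sample Autocovariances and Minimal Wandering Rates]
{Sample Autocovariances of Heavy Tailed Infinitely Divisible Processes and Minimal Wandering Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

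\keywords{infinitely divisible process, conservative flow, sample autocorrelation, wandering rate, Darling--Kac theorem}

\begin{abstract}
We study the sample autocovariances of a stationary infinitely divisible process with regularly varying tails, generated by a conservative ergodic map that preserves an infinite measure. The normalized sample variance has a positive stable limit for every such map and every square integrable kernel. The sample autocorrelations are consistent for all kernels supported by a given set if and only if the wandering rate of that set is of minimal order. They are consistent for all L\'evy measures with infinite second moment if and only if that rate is minimal. For pointwise dual ergodic maps we obtain the limit theorem of Owada on the whole parameter range and without its auxiliary hypotheses, in functional form, under a condition on the kernel that is necessary and sufficient.
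\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

For a centered stationary ergodic process with finite variance, the sample autocorrelations converge to the true ones, and the standard methods of fitting time series models depend on this. When the variance is infinite, more than one behavior is possible. The limit is a constant for linear processes (\cite{DR86}), while it is typically random for ARCH processes (\cite{DM98}) and for stable moving averages (\cite{RSX99}).

Heavy tailed processes with longer memory are obtained by setting
\begin{equation} \label{e:X}
X_n=\int_E f_n(x)\,dM(x)\,,\qquad f_n=f\circ T^n,\quad n=1,2,\dots,
\end{equation}
where $M$ is an infinitely divisible random measure with an infinite control measure $\mu$, and $T$ is conservative, ergodic and preserves $\mu$. \cite{RSX00} found the growth rate of the sample autocovariances $\hg_n(h)$ when $M$ is symmetric $\alpha$-stable and $T$ is the shift of a null recurrent Markov chain. \citet[Theorem 3.1]{O16} placed their result in the setting of infinite ergodic theory. He proved that
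\begin{equation} \label{e:owada}
\Bigl(\frac{n}{c_n}\hg_n(h),\ h=0,\dots,H\Bigr)\Rightarrow\bigl(\mu(ff_h)W,\ h=0,\dots,H\bigr)
\end{equation}
for an explicit sequence $(c_n)$ and a positive $\alpha/2$-stable variable $W$. The sample autocorrelations are then \emph{consistent}, in the sense that
\begin{equation} \label{e:cons}
\hr_n(h)\pto r_f(h):=\frac{\mu(ff_h)}{\mu(f^2)}\,,\qquad h\geq1\,.
\end{equation}

In that theorem $M$ is symmetric without Gaussian part. Its L\'evy measure has a regularly varying tail of index $-\alpha$ and obeys a power bound at the origin. The map $T$ is pointwise dual ergodic with a regularly varying normalizing sequence of index $\beta<1$. The kernel $f$ is supported by a uniform set whose entrance densities satisfy a boundedness condition. If $\alpha\leq1$ and $\beta\geq1/(2-\alpha)$, one must also assume either that $T\times T$ has similar properties, or that the set is uniformly returning and $f$ is bounded. To our knowledge this has remained the most general result of the form \eqref{e:owada}. In related work, \cite{BOW20} study multiple integrals with the diagonals removed, and \cite{SS26} study power sums of stable processes generated by dissipative flows. The latter authors announce a companion paper on conservative flows, which we have not seen.

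It is natural to ask whether a limit theorem like \eqref{e:owada} holds for every $T$ and every $f\in L^2(\mu)$. We show that the answer is yes at lag zero (Theorem \ref{t:var}). At positive lags the answer is no, whatever $T$ is, and we identify the obstruction. All kernels supported by a set $A$ satisfy \eqref{e:cons} \emph{if and only if} the wandering rate of $A$ is of minimal order (Theorem \ref{t:main}). This criterion involves neither $\alpha$ nor the dual operator, and it needs no regular variation in the dynamics. For pointwise dual ergodic maps we prove a functional version of \eqref{e:owada} for all $0<\alpha<2$ and $0\leq\beta\leq1$, and we determine exactly which kernels satisfy it (Theorem \ref{t:pde}). Symmetry, the bound at the origin, the condition on entrance densities and the two alternative hypotheses all turn out to be unnecessary. Finally, regular variation of the L\'evy measure can be dropped from \eqref{e:cons} exactly when the wandering rate is minimal (Theorem \ref{t:all}).

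Like \cite{RSX99,RSX00} and \cite{O16}, we split $\sum X_kX_{k+h}$ into a diagonal and an off-diagonal sum over the Poisson points of $M$. The restriction on $(\alpha,\beta)$ in \cite{O16} comes from estimating the off-diagonal sum by moments. We instead divide it by the \emph{random} diagonal sum and apply Mecke's formula, which gives a bound that does not involve the dynamics.

Section \ref{sec:erg} collects the ergodic theory that we need. Section \ref{sec:main} states the theorems and gives examples. Section \ref{sec:ingr} contains the auxiliary results, and Section \ref{sec:proofs} contains the proofs of the theorems.

We use the notation
$$
\hg_n(h)=\frac1n\sum_{k=1}^nX_kX_{k+h}\,,\qquad \hr_n(h)=\frac{\hg_n(h)}{\hg_n(0)}\,,\qquad S_n(g)=\sum_{k=1}^ng\circ T^k\,,
$$
with $0/0=0$, and $\mu(g)=\int g\,d\mu$. The class of regularly varying functions of index $\gamma$ is $RV_\gamma$; see \cite{BGT87}. We write $x_n\asymp y_n$ if $x_n=O(y_n)$ and $y_n=O(x_n)$.

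\section{Ergodic Theoretical Preliminaries} \label{sec:erg}

Our reference for this section is \cite{A97}. Throughout, $(E,\mathcal E,\mu)$ is a $\sigma$-finite measure space with $\mu(E)=\infty$, and $T$ is a conservative, ergodic, measure preserving map, which need not be invertible. Thus almost every orbit visits any given set of positive measure infinitely often. Let $\cF=\{A\in\mathcal E:0<\mu(A)<\infty\}$.

For $A\in\cF$, let $\varphi_A(x)=\min\{n\geq1:T^nx\in A\}$. The \emph{wandering rate} of $A$ is
\begin{equation} \label{e:w}
w_n(A)=\mu\Bigl(\bigcup_{k=0}^{n-1}T^{-k}A\Bigr)=\mu(\varphi_A\leq n)=\sum_{k=0}^{n-1}\mu\bigl(A\cap\{\varphi_A>k\}\bigr)\,.
\end{equation}
The terms of the last sum decrease to zero and are not summable. Hence $w_n(A)\uparrow\infty$ and $w_n(A)/n\downarrow0$, and the sets $A\cap\{\varphi_A>k\}$ are members of $\cF$ of arbitrarily small measure.

Following \cite{ATZ05}, we say that $A$ has \emph{minimal wandering rate} if
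\begin{equation} \label{e:min}
\liminf_{n\to\infty}\frac{w_n(B)}{w_n(A)}\geq1\quad\text{for every }B\in\cF\,.
\end{equation}
We say that $A$ is \emph{of minimal order} if this lower limit is positive for every $B\in\cF$. In both definitions it is enough to test subsets of $A$, because $w_n(B)\geq w_n(A\cap T^{-k}B)$ and $A\cap T^{-k}B\in\cF$ for some $k$.

Every $T$ has sets that are not of minimal order. Indeed, fix $A\in\cF$ and choose $n_j$ with $w_{n_j}(A)\leq4^{-j}n_j$. By \eqref{e:w}, some finite union $B_j$ of the sets $\{\varphi_A=in_j\}$, $i\geq1$, has measure between $2^{-j}$ and $2^{1-j}$. The sets $T^{-k}B_j$, $0\leq k<n_j$, are disjoint, so $w_{n_j}(B_j)\geq2^jw_{n_j}(A)$. Therefore $\bigcup_jB_j\in\cF$ is not of minimal order.

The \emph{dual operator} $\hT$ is defined by $\int\hT g\cdot v\,d\mu=\int g\cdot v\circ T\,d\mu$ for $g\in L^1(\mu)$ and $v\in L^\infty(\mu)$. The map $T$ is \emph{pointwise dual ergodic} if there is a sequence $a_n\uparrow\infty$ such that
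\begin{equation} \label{e:pde}
\frac1{a_n}\sum_{k=1}^n\hT^kg\to\mu(g)\quad\text{a.e., for every }g\in L^1(\mu)\,.
\end{equation}
A set $A\in\cF$ is \emph{uniform} if this convergence is uniform on $A$ for some $g\geq0$ with $\mu(g)>0$. By Egorov's theorem, every member of $\cF$ contains a uniform set. All uniform sets have asymptotically equal wandering rates \citep[Theorem 3.8.3]{A97}, so they satisfy \eqref{e:min}. By \eqref{e:pde}, every member of $\cF$ also contains a set $B\in\cF$ such that
\begin{equation} \label{e:bdd}
\sum_{k=1}^n\hT^k\one_B\leq Ka_n\quad\text{a.e. on }B\,,\ \text{for some $K$ and all }n\,.
\end{equation}
Lemma \ref{l:pdew} below shows that, under \eqref{e:pde}, a set $A$ is of minimal order exactly when $w_n(A)=O(n/a_n)$.

\section{Limit Theorems for the Sample Autocovariances} \label{sec:main}

Let $M$ be an independently scattered homogeneous infinitely divisible random measure with control measure $\mu$ and local L\'evy measure $\rho$; see \cite{RR89}. It may be asymmetric, and it may have a drift and a Gaussian component. A \emph{kernel} is an $M$-integrable function $f\in L^2(\mu)$ with $\mu(f^2)>0$. Every nonzero $f\in L^2(\mu)$ supported by a set in $\cF$ is a kernel.

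Only the law of the process \eqref{e:X} matters, so we may use its L\'evy--It\^o representation
\begin{equation} \label{e:LI}
X_k=G_k+\int_{\bbr\times E}uf_k(x)\Bigl(N(du,dx)-\one_{\{|uf_k(x)|\leq1\}}\rho(du)\mu(dx)\Bigr)\,.
\end{equation}
Here $N$ is a Poisson random measure with intensity $\rho\times\mu$, and $(G_k)$ is a stationary Gaussian sequence, possibly constant. Put
$$
\tM(g)=\int_{\bbr\times E}u^2g(x)\,N(du,dx)\,,\qquad D_n=\tM\bigl(S_n(f^2)\bigr)\,,
$$
$$
\psi(s)=\int_\bbr(1-e^{-su^2})\,\rho(du)\,,\qquad\Psi(g)=\int_E\psi(g)\,d\mu\,.
$$
Then $\Psi(f^2)<\infty$ for every kernel, and
\begin{equation} \label{e:lap}
Ee^{-\tM(g)}=e^{-\Psi(g)}\,,\qquad g\geq0\,.
\end{equation}
The function $\psi$ is continuous, increasing and concave, with $\psi(0)=0$. Hence $\Psi$ is monotone and subadditive, $\Psi(g\circ T)=\Psi(g)$, and $\Psi(tg)\leq\max(1,t)\Psi(g)$. Jensen's inequality gives
\begin{equation} \label{e:jensen}
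\Psi(g)\leq w\,\psi\bigl(\mu(g)/w\bigr)\quad\text{if }g\geq0\text{ and }\mu(g>0)\leq w\,.
\end{equation}

In the first three theorems we assume that
\begin{equation} \label{e:RV}
U(x):=\rho(\{u:|u|>x\})\in RV_{-\alpha}\ \text{at infinity}\,,\qquad0<\alpha<2\,.
\end{equation}
We write $p=\alpha/2$ and $U^\leftarrow(y)=\inf\{x>0:U(x)\leq y\}$. By Karamata's theorem,
\begin{equation} \label{e:psi}
\psi(s)\sim\Gamma(1-p)\,U(s^{-1/2})\quad\text{as }s\downarrow0\,,
\end{equation}
so $\psi$ varies regularly at zero with index $p$. Let $W$ be the positive stable variable with $Ee^{-\lambda W}=e^{-\lambda^p}$. For large $n$ there is a unique $d_n>0$ such that
\begin{equation} \label{e:dn}
\Psi\bigl(S_n(f^2)/d_n\bigr)=1\,.
\end{equation}
If $M$ is $\alpha$-stable, then $d_n$ is a constant multiple of $\bigl(\int S_n(f^2)^{\alpha/2}d\mu\bigr)^{2/\alpha}$.

\begin{theorem} \label{t:var}
Assume \eqref{e:RV}, and let $f$ be any kernel.

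\noindent (a) We have $d_n/n\to\infty$ and $n\hg_n(0)/d_n\Rightarrow W$.

\noindent (b) Let $h\geq1$ and $r\in\bbr$. Then $\hr_n(h)\pto r$ if and only if $\Psi\bigl(|S_n(ff_h-rf^2)|/d_n\bigr)\to0$. The same equivalence holds along any subsequence.
\end{theorem}

Our main theorem characterizes the supports on which all lags behave as in \eqref{e:owada}.

\begin{theorem} \label{t:main}
Assume \eqref{e:RV}. Let $A\in\cF$ and $w_n=w_n(A)$. The following are equivalent.

\noindent (i) The set $A$ is of minimal order.

\noindent (ii) For every kernel $f$ supported by $A$ and every $H\geq0$,
$$
\Bigl(\frac n{d_n}\hg_n(h),\ h=0,\dots,H\Bigr)\Rightarrow\bigl(r_f(h)W,\ h=0,\dots,H\bigr)\quad\text{in }\bbr^{H+1}.
$$

\noindent (iii) Every kernel supported by $A$ satisfies \eqref{e:cons}.

If these hold, then $d_n\asymp(n/w_n)\,U^\leftarrow(1/w_n)^2$ for every kernel supported by $A$. If they fail, there are a kernel $f$ supported by $A$ and a lag $h$ such that $r_f(h)>0$, while $\hr_n(h)\pto0$ along a subsequence.
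\end{theorem}

By Section \ref{sec:erg}, it follows that every $T$ has a kernel for which \eqref{e:cons} is false.

For pointwise dual ergodic maps with $(a_n)\in RV_\beta$, the normalization can be made explicit. For $0<\beta<1$, let $M_\beta$ be the Mittag-Leffler process, that is, the inverse of the subordinator with Laplace exponent $\lambda^\beta$. Let $M_0$ be a standard exponential variable. For $0\leq\beta<1$, let $V_\beta$ be independent of $M_\beta$, with density $(1-\beta)v^{-\beta}$ on $(0,1)$. For $0\leq t\leq1$ set
$$
L(t)=\begin{cases}M_0\one_{\{V_0\leq t\}}&\text{if }\beta=0\,,\\ \Gamma(1+\beta)M_\beta\bigl((t-V_\beta)_+\bigr)&\text{if }0<\beta<1\,,\\ t&\text{if }\beta=1\,.\end{cases}
$$
Define
$$
q_\beta=\frac1{\Gamma(1+\beta)\Gamma(2-\beta)}\,,\qquad\kappa=q_\beta EL(1)^p=\frac{\Gamma(1+p)\,\Gamma(1+\beta)^{p-1}}{\Gamma(2-\beta+p\beta)}\,,
$$
and
\begin{equation} \label{e:cn}
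c_n=\bigl(\kappa\,\Gamma(1-p)\bigr)^{1/p}a_n\,U^\leftarrow(a_n/n)^2\in RV_{\beta+2(1-\beta)/\alpha}\,.
\end{equation}
Let $(\Gamma_i)$ be the arrival times of a unit rate Poisson process, and let $(L_i)$ be i.i.d. copies of $L$, independent of $(\Gamma_i)$. Put
$$
\cW(t)=\bigl(\Gamma(1-p)EL(1)^p\bigr)^{-1/p}\sum_{i=1}^\infty\Gamma_i^{-1/p}L_i(t)\,,\qquad0\leq t\leq1\,.
$$
Then $\cW(1)\stackrel d=W$. The process $\cW$ is a stable subordinator if $\beta=0$, and it is continuous if $\beta>0$. It is the positive analogue of the Mittag-Leffler fractional stable motion of \cite{OS15}.

\begin{theorem} \label{t:pde}
Assume \eqref{e:RV}. Let $T$ be pointwise dual ergodic with $(a_n)\in RV_\beta$, $0\leq\beta\leq1$. Fix $A\in\cF$ with $w_n(A)=O(n/a_n)$, for instance a uniform set. For any kernel $f$, the following are equivalent.

\noindent (i) $n\hg_n(0)/c_n\Rightarrow\mu(f^2)W$.

\noindent (ii) $\displaystyle\int_{\{\varphi_A>n\}}\psi\bigl(S_n(f^2)/c_n\bigr)\,d\mu\to0$.

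\noindent (iii) For every $H\geq0$,
$$
\Bigl(\frac1{c_n}\sum_{k=1}^{\lfloor nt\rfloor}X_kX_{k+h},\ h=0,\dots,H\Bigr)_{0\leq t\leq1}\Rightarrow\bigl(\mu(ff_h)\cW(t),\ h=0,\dots,H\bigr)_{0\leq t\leq1}
$$
in $D([0,1],\bbr^{H+1})$ with the $M_1$ topology, and also with the $J_1$ topology if $\beta>0$.

In particular, (iii) and \eqref{e:owada} hold for every kernel supported by $A$.
\end{theorem}

The last assertion holds because the integral in (ii) is then zero. For a uniform set one has $w_n(A)\sim q_\beta n/a_n$ \citep[Section 3.8]{A97}. With this relation, our $c_n$ and $W$ agree asymptotically with those of \cite{O16}, except that a constant factor has been moved from one to the other.

The last theorem assumes no regular variation of any kind.

\begin{theorem} \label{t:all}
A set $A\in\cF$ has minimal wandering rate if and only if \eqref{e:cons} holds for every $M$ with $\int u^2\rho(du)=\infty$ and every kernel supported by $A$.
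\end{theorem}

\begin{example} \label{ex:old}
The examples in \cite{O16} are shifts of null recurrent Markov chains, basic AFN-maps (\cite{Z00}) and $S$-unimodal maps with a flat critical point (\cite{Z04}). In each of them the kernel is supported by a uniform set, so all four theorems apply. When $\alpha\leq1$ and $\beta\geq1/(2-\alpha)$, the $S$-unimodal maps were not covered there, and the AFN-maps were covered only under extra assumptions. For a Markov chain, Theorems \ref{t:main} and \ref{t:all} apply to $A=\{x:x_0=0\}$ with no assumption on the tail of the return time.
\end{example}

\begin{example} \label{ex:unb}
Theorem \ref{t:pde} allows supports of infinite measure. In its setting, let $M$ be symmetric $\alpha$-stable and $\beta>0$. Suppose that $f\one_A\in L^2(\mu)$ and that $|f|\leq K\varphi_A^{-\gamma}$ off $A$, where $\gamma\alpha>1-\beta$. A dyadic decomposition and Potter's bounds give
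$$
\sum_{k>n}k^{-\gamma\alpha}\mu(\varphi_A=k)=O(n^{1-\gamma\alpha}/a_n)\,,
$$
so $f\in L^\alpha(\mu)\cap L^2(\mu)$. On $\{n<\varphi_A\leq2n\}$ we have $S_n(f^2)\leq K^2\sum_{i\leq2n}i^{-2\gamma}=o(a_n)$. On $\{\varphi_A>2n\}$ we have $S_n(f^2)\leq K^2n(\varphi_A/2)^{-2\gamma}$. Since $n^{1-2\gamma}=o(a_n)$, the integral of $S_n(f^2)^p$ over $\{\varphi_A>n\}$ is $o(na_n^{p-1})=o(c_n^p)$. This is condition (ii).
\end{example}

\begin{example} \label{ex:rank}
An invertible $T$ is never pointwise dual ergodic (see \cite{AZ14}), but Theorem \ref{t:main} may still apply. Let $T$ be a rank-one map of infinite measure, built from the initial level $A=[0,1)$ by cutting and stacking, with a bounded number of cuts at each stage. Suppose that the $m$th column has height $l_m$ and width $1/N_m$. If $l_m\leq n<l_{m+1}$, then $w_n(A)\leq2n/N_m$. Also $S_n(\one_A)\leq2N_{m+1}$, because $n$ consecutive steps meet at most two passages through column $m+1$. Hence $w_n(B)\geq n\mu(B)/(2N_{m+1})$ for every $B\subset A$. As $N_{m+1}/N_m$ is bounded, $A$ is of minimal order.
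\end{example}

\section{Main Ingredients} \label{sec:ingr}

We begin with the estimate of the off-diagonal sum. It uses only the equality of the one-dimensional L\'evy measures. We write $N(g)=\int g\,dN$.

\begin{proposition} \label{p:diag}
Let $N$ be a Poisson random measure with $\sigma$-finite intensity $\nu$. Let $g_1,g_2,\dots$ be real functions with a common distribution under $\nu$, such that $\nu(\min(1,g_1^2))<\infty$. Let $\sup_kEG_k^2<\infty$, and set
$$
X_k=G_k+\int g_k\bigl(dN-\one_{\{|g_k|\leq1\}}d\nu\bigr)\,,\qquad D_n=\sum_{k=1}^nN(g_k^2)\,.
$$
If $D_n/n\pto\infty$, then for every $h\geq0$ we have $D_{n+h}/D_n\pto1$ and
$$
\frac1{D_n}\sum_{k=1}^n\bigl|X_kX_{k+h}-N(g_kg_{k+h})\bigr|\pto0\,.
$$
\end{proposition}

\begin{proof}
Put $m=n+h$. The difference $D_m-D_n$ is a sum of $h$ variables with the law of $D_1$, so it is tight. Hence $D_m/D_n\pto1$, and we may normalize by $D_m$.

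Fix $K\geq1$, and let $\epsilon_K=\nu(|g_1|>K)$. Set
$$
z_k=g_k\one_{\{|g_k|>K\}}\,,\qquad y_k=g_k-z_k\,,\qquad Z_k=N(z_k)\,,\qquad Y_k=X_k-Z_k\,.
$$
The expectations of $Y_k^2$ and $N(y_k^2)$ are bounded in $k$. Therefore
\begin{equation} \label{e:R}
R_n:=\sum_{k=1}^m\bigl(Y_k^2+N(y_k^2)\bigr)=O_P(n)=o_P(D_m)\,.
\end{equation}

Let $O_{k,l}=\sum_{s\neq s'}g_k(s)^2\one_{\{|g_l(s')|>K\}}$, where the sum is over ordered pairs of distinct points of $N$. The inequality $|ab|\leq\frac12(a^2\one_{\{b\neq0\}}+b^2\one_{\{a\neq0\}})$ gives
$$
\bigl|Z_kZ_l-N(z_kz_l)\bigr|\leq\tfrac12(O_{k,l}+O_{l,k})\,.
$$
Mecke's formula states that $E\sum_{s'}F(s',N-\delta_{s'})=\int EF(s',N)\,\nu(ds')$ for $F\geq0$; see \citet[Chapter 4]{LP17}. For $k\leq m$ it yields
$$
E\frac{O_{k,l}}{D_m}=\int_{\{|g_l|>K\}}E\Bigl[\frac{N(g_k^2)}{D_m+\sum_{i\leq m}g_i(s')^2}\Bigr]\nu(ds')\leq\epsilon_K\,E\frac{N(g_k^2)}{D_m}\,.
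$$
Since $\sum_{k\leq m}N(g_k^2)=D_m$, summation over $k$ gives
\begin{equation} \label{e:mecke}
E\Bigl[\frac1{D_m}\sum_{k=1}^n\bigl|Z_kZ_{k+h}-N(z_kz_{k+h})\bigr|\Bigr]\leq\epsilon_K\,,\qquad E\Bigl[\frac1{D_m}\sum_{k=1}^mZ_k^2\Bigr]\leq1+\epsilon_K\,.
\end{equation}

By the Cauchy--Schwarz inequality,
\begin{align*}
\sum_{k=1}^n|X_kX_{k+h}-Z_kZ_{k+h}|&\leq R_n+2\Bigl(R_n\sum_{k=1}^mZ_k^2\Bigr)^{1/2},\\
\sum_{k=1}^n\bigl|N(g_kg_{k+h}-z_kz_{k+h})\bigr|&\leq R_n+2(R_nD_m)^{1/2}.
\end{align*}
Both right hand sides are $o_P(D_m)$ by \eqref{e:R} and \eqref{e:mecke}. Thus for every $\delta>0$,
$$
\limsup_{n\to\infty}P\Bigl(\sum_{k=1}^n\bigl|X_kX_{k+h}-N(g_kg_{k+h})\bigr|>2\delta D_m\Bigr)\leq\frac{\epsilon_K}\delta\,.
$$
Now let $K\to\infty$.
\end{proof}

\begin{remark} \label{r:stable}
The proposition gives the limit law of the sample variance of every nonzero ergodic stationary symmetric $\alpha$-stable process. Write the process as $X_k=\int f_k\,dM$, with any functions $f_k$ and any control measure $\mu$, and let $b_n=\bigl(\int(\sum_{k\leq n}f_k^2)^{\alpha/2}d\mu\bigr)^{2/\alpha}$. Then $D_n/b_n$ has the law of a fixed multiple of $W$. Given the Poisson points up to their signs, $n\hg_n(0)$ has conditional mean $D_n$. The ergodic theorem gives $\hg_n(0)\to\infty$ a.s., so $D_n/n\pto\infty$. Hence $n\hg_n(0)/b_n$ converges weakly to that multiple of $W$.
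\end{remark}

We return to the process \eqref{e:LI}.

\begin{lemma} \label{l:big}
Suppose that $\int u^2\rho(du)=\infty$, and let $f$ be a kernel. Then $\Psi(\lambda S_n(f^2)/n)\to\infty$ for every $\lambda>0$. Moreover, for $h\geq0$ and $r\in\bbr$,
\begin{gather}
\sum_{k=1}^n\bigl|X_kX_{k+h}-\tM(f_kf_{k+h})\bigr|=o_P(D_n)\,, \label{e:diag}\\
\hr_n(h)-r=\frac{\tM\bigl(S_n(ff_h-rf^2)\bigr)}{D_n}+o_P(1)\,. \label{e:ratio}
\end{gather}
\end{lemma}

\begin{proof}
Let $g=\min(f^2,1)$. There is no nonzero invariant function in $L^2(\mu)$, so $\|S_n(g)/n\|_2\to0$ by von Neumann's ergodic theorem. Since $1-e^{-y}\geq y-y^2/2$ for $y\geq0$, we have for every $K$
$$
\Psi\bigl(\lambda S_n(f^2)/n\bigr)\geq\lambda\mu(g)\int_{|u|\leq K}u^2\rho(du)-\frac{\lambda^2}2\Bigl\|\frac{S_n(g)}n\Bigr\|_2^2\int_{|u|\leq K}u^4\rho(du)\,.
$$
Letting $n\to\infty$ and then $K\to\infty$ proves the first claim. By \eqref{e:lap}, $D_n/n\pto\infty$. Proposition \ref{p:diag} with $g_k(u,x)=uf_k(x)$ now gives \eqref{e:diag}. This implies \eqref{e:ratio}, because the numerator there is at most $(1+|r|)D_{n+h}$ in absolute value.
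\end{proof}

The next lemma is a maximal form of the classical mean ergodic theorem in $L^1$; compare \citet[Section 2.1]{K85}. It takes the place of the condition on entrance densities in \cite{O16}.

\begin{lemma} \label{l:L1}
If $g\in L^1(\mu)$ and $\mu(g)=0$, then $\bigl\|\max_{m\leq n}|S_m(g)|\bigr\|_1=o(n)$.
\end{lemma}

\begin{proof}
The norm in question is at most $n\|g\|_1$, so it suffices to treat a dense set of functions $g$. If $g=v-v\circ T$ with $v\in L^1(\mu)$, the norm is at most
$$
2\Bigl\|\max_{1\leq m\leq n+1}|v|\circ T^m\Bigr\|_1=2\int_0^\infty w_{n+1}(\{|v|>t\})\,dt\,,
$$
which is $o(n)$ by dominated convergence.

Suppose that $\phi\in L^\infty(\mu)$ annihilates all such $g$. Then $(\phi+\|\phi\|_\infty+1)\,d\mu$ is an invariant measure equivalent to $\mu$. Hopf's ratio ergodic theorem, applied to both measures, shows that they are proportional, so $\phi$ is constant. By the Hahn--Banach theorem, the functions $v-v\circ T$ are dense in $\{g\in L^1(\mu):\mu(g)=0\}$.
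\end{proof}

We now translate the two minimality conditions into lower bounds on ergodic sums.

\begin{lemma} \label{l:occ}
Let $A\in\cF$, $w_n=w_n(A)$ and $\mu_n=\mu(\,\cdot\cap\{\varphi_A\leq n\})/w_n$. The number
$$
\pi=\lim_{\delta\downarrow0}\liminf_{n\to\infty}\mu_n\bigl(S_n(g)>\delta n/w_n\bigr)
$$
is the same for all integrable $g\geq0$ with $\mu(g)>0$. It is positive if $A$ is of minimal order, and it equals $1$ if $A$ has minimal wandering rate.
\end{lemma}

\begin{proof}
By Lemma \ref{l:L1}, $(w_n/n)\bigl(S_n(g)/\mu(g)-S_n(\one_A)/\mu(A)\bigr)$ has $L^1(\mu_n)$-norm tending to zero. This proves the first claim, and we take $g=\one_A$. It suffices to find $B\in\cF$ with $\liminf_nw_n(B)/w_n\leq\pi$.

For $j\geq1$ let $\delta_j=8^{-j}\mu(A)$. Choose $n=n_j\geq j$ such that
$$
w_n\leq\delta_jn\,,\qquad\mu_n\bigl(S_n(\one_A)>\delta_jn/w_n\bigr)\leq\pi+1/j\,.
$$
Put $m=\lceil2^{-j}n\rceil$ and $B_j=\{x\in A:S_m(\one_A)(x)>\delta_jn/w_n\}$. After a visit to $A\setminus B_j$, an orbit visits $A$ at most $\delta_jn/w_n$ times in the next $m$ steps. Hence $S_m(\one_{A\setminus B_j})\leq1+\delta_jn/w_n$, and this sum vanishes off $\{\varphi_A\leq n\}$. Integrating, we get
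$$
m\,\mu(A\setminus B_j)\leq w_n+\delta_jn\leq2\delta_jn\,.
$$
So $\mu(A\setminus B_j)\leq2\cdot4^{-j}\mu(A)$, and $B=\bigcap_jB_j$ has measure at least $\mu(A)/3$.

If $\varphi_B(x)\leq n-m$, then $S_n(\one_A)(x)>\delta_jn/w_n$. Since $w_k/k$ is nonincreasing, for large $j$ we obtain
$$
w_{n-m}(B)\leq(\pi+1/j)\,w_n\leq(\pi+1/j)\frac n{n-m}\,w_{n-m}\,.
$$
Finally, $m/n\to0$ and $n-m\to\infty$ as $j\to\infty$.
\end{proof}

For the counterexample in Theorem \ref{t:main} we need sparse subsets that keep a fixed fraction of the wandering rate. They come from a marker construction of Rokhlin type.

\begin{lemma} \label{l:sep}
For $A\in\cF$ and $n\geq1$ there is $A'\subset A$ such that $A'\cap T^{-k}A'=\emptyset$ for $1\leq k<n$, and $w_n(A)/4\leq n\mu(A')\leq w_n(A)$.
\end{lemma}

\begin{proof}
Take $F\in\cF$ with $n^2\mu(F)\leq w_n(A)/2$. We define $A'$ on $\{\varphi_F=l\}$ by induction on $l$. It has no points there if $l<n$. If $l\geq n$, a point $x$ belongs to $A'$ when $x\in A$ and $T^kx\notin A'$ for $1\leq k<n$. This is legitimate because $\varphi_F(T^kx)=l-k$.

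The disjointness is clear, and it gives $n\mu(A')=w_n(A')\leq w_n(A)$. Up to a null set, $A\subset\{\varphi_F<n\}\cup\bigcup_{k=0}^{n-1}T^{-k}A'$. Hence $w_n(A)\leq n^2\mu(F)+2n\mu(A')$, which is the lower bound.
\end{proof}

The last two lemmas concern pointwise dual ergodic maps. The first consists of standard estimates; compare \citet[Section 3.8]{A97}.

\begin{lemma} \label{l:pdew}
Assume \eqref{e:pde}. A set $A\in\cF$ is of minimal order if and only if $w_n(A)=O(n/a_n)$, and every uniform set has this property.
\end{lemma}

\begin{proof}
If $B$ satisfies \eqref{e:bdd}, then $\int S_n(\one_B)^2d\mu\leq n\mu(B)(1+2Ka_n)$. The Cauchy--Schwarz inequality gives $w_n(B)\geq n\mu(B)/(1+2Ka_n)$. So $\liminf_na_nw_n(C)/n>0$ for every $C\in\cF$, and it remains to bound the wandering rate of a uniform set.

Let $A$ be uniform for $g$. Decomposing according to the last visit to $A$ up to time $m$, we get
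$$
\mu(g)\geq\sum_{k=1}^m\int_{A\cap\{\varphi_A>m-k\}}\hT^kg\,d\mu\,.
$$
Sum over $m\leq2n$, and keep the terms with $k\leq n$ and $m-k<n$. By \eqref{e:w}, this gives $2n\mu(g)\geq\frac12a_n\mu(g)w_n(A)$ for large $n$.
\end{proof}

The second is a Darling--Kac theorem under the infinite measure. Versions with additional hypotheses appear in \cite{OS15} and \cite{O16}. The proof follows the method of moments of \cite{A81}. The use of the one-sided bound \eqref{e:bdd} in place of a Darling--Kac set is also known; see \cite{AZ14}.

Given finitely many $\theta_j\geq0$ and $t_j\in(0,1]$, let $\theta=\sum_j\theta_j\one_{(0,t_j]}$, and put
$$
S_n^\theta(g)=\sum_j\theta_jS_{\lfloor nt_j\rfloor}(g)=\sum_{k=1}^n\theta(k/n)\,g\circ T^k\,,\qquad L^\theta=\sum_j\theta_jL(t_j)\,.
$$

\begin{lemma} \label{l:DK}
Assume \eqref{e:pde} with $(a_n)\in RV_\beta$, $0\leq\beta\leq1$. Let $A\in\cF$, let $g\geq0$ be integrable, and let $F$ be a Lipschitz function on $[0,\infty)$ with $F(0)=0$. Then
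$$
\frac{a_n}n\int_{\{\varphi_A\leq n\}}F\bigl(S_n^\theta(g)/a_n\bigr)\,d\mu\to q_\beta\,EF\bigl(\mu(g)L^\theta\bigr)\,.
$$
\end{lemma}

\begin{proof}
Take $B\subset A$ satisfying \eqref{e:bdd}. Since $F$ is Lipschitz, Lemma \ref{l:L1} allows us to replace $g$ by $\mu(g)\one_B/\mu(B)$. After rescaling $F$ we may assume that $g=\one_B$, and the integrand then vanishes off $\{\varphi_A\leq n\}$.

Let $\sigma$ be the probability measure on $[0,1]$ with $\sigma([0,s])=s^\beta$ for $s>0$. We claim that for $r\geq1$,
\begin{equation} \label{e:mom}
\frac{a_n}n\int\Bigl(\frac{S_n^\theta(\one_B)}{a_n}\Bigr)^rd\mu\to\mu(B)^r\,r!\int_{[0,1]^r}\prod_{i=1}^r\theta(s_1+\dots+s_i)\,ds_1\,\sigma(ds_2)\cdots\sigma(ds_r)\,.
\end{equation}
This is clear for $r=1$. For $r\geq2$, expand the power. The terms with a repeated time index add up to $O(S_n(\one_B)^{r-1})$, so by induction on $r$ they contribute $O(1/a_n)$. The other terms contribute
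\begin{equation} \label{e:sum}
\frac{r!}n\sum_{k=1}^n\int\theta\Bigl(\frac kn\Bigr)\prod_{i=2}^r\theta\Bigl(\frac kn+s_2+\dots+s_i\Bigr)\,\tau_n(ds_2,\dots,ds_r)\,.
\end{equation}
Here $\tau_n$ gives the point $(m_2/n,\dots,m_r/n)$, $1\leq m_i\leq n$, the mass
$$
a_n^{1-r}\mu\bigl(B\cap T^{-m_2}B\cap\dots\cap T^{-(m_2+\dots+m_r)}B\bigr)\,.
$$
By duality, the distribution function of $\tau_n$ is $\int Q_{n,s_r}\cdots Q_{n,s_2}\one_B\,d\mu$, where
$$
Q_{n,s}v=\one_B\,a_n^{-1}\sum_{1\leq m\leq ns}\hT^mv\,.
$$

Suppose that functions $v_n$ are uniformly bounded, are supported by $B$, and converge a.e. to $v$. Then for $s\in(0,1]$ the functions $Q_{n,s}v_n$ have the same three properties, with limit $s^\beta\mu(v)\one_B$. Indeed, boundedness follows from \eqref{e:bdd}, and $Q_{n,s}v$ has this limit by \eqref{e:pde} and regular variation. Moreover, with $v_l^*=\sup_{n\geq l}|v_n-v|$, we have $\limsup_n|Q_{n,s}(v_n-v)|\leq\mu(v_l^*)$ a.e., and $\mu(v_l^*)\to0$.

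Iterating, we find that $\tau_n$ converges weakly to $\mu(B)^r\sigma^{\otimes(r-1)}$. The integrand in \eqref{e:mom} is bounded. Its discontinuities form a null set, because $s_1$ is integrated against Lebesgue measure. So \eqref{e:sum} converges to the right hand side of \eqref{e:mom}.

That right hand side equals $q_\beta E(\mu(B)L^\theta)^r$. For $\beta=0$ and $\beta=1$ this is immediate. For $0<\beta<1$, the $r$th moment measure of $dM_\beta$ has density $\prod_{i=1}^r(x_i-x_{i-1})^{\beta-1}/\Gamma(\beta)$ on $0=x_0<x_1<\dots<x_r$ \citep[Proposition 1(a)]{B71}. Averaging over the shift $V_\beta$ and using
$$
\int_0^x(1-\beta)v^{-\beta}\,\beta(x-v)^{\beta-1}\,dv=1/q_\beta
$$
gives the assertion.

The variable $L^\theta$ has a finite exponential moment of some positive order. By the method of moments, the finite measures $(a_n/n)\,y\,\mu\bigl(S_n^\theta(\one_B)/a_n\in dy\bigr)$ converge weakly to $q_\beta\,y\,P(\mu(B)L^\theta\in dy)$. The limit has no atom at zero, and $F(y)/y$ is bounded and continuous on $(0,\infty)$. Integrating this function completes the proof.
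\end{proof}

\section{Proofs of Theorems \ref{t:var}--\ref{t:all}} \label{sec:proofs}

Lemma \ref{l:big} reduces every statement to one about $\tM$, and \eqref{e:lap} then reduces it to an estimate for $\Psi$. We first prove Theorem \ref{t:var}. Proposition \ref{p:lags} then passes from lag zero to all lags, and it is used for both Theorem \ref{t:main} and Theorem \ref{t:pde}. Theorem \ref{t:all} comes last. Note that \eqref{e:RV} implies $\int u^2\rho(du)=\infty$.

\begin{proof}[Proof of Theorem \ref{t:var}]
(a) Lemma \ref{l:big} and \eqref{e:dn} give $d_n/n\to\infty$. Fix $\lambda,\epsilon>0$. By regular variation for small $s$ and concavity for the remaining $s$, there is a $K$ such that
$$
|\psi(\lambda s)-\lambda^p\psi(s)|\leq\epsilon\psi(s)+Ks\,,\qquad s\geq0\,.
$$
Substitute $s=S_n(f^2)/d_n$ and integrate. The right hand side becomes $\epsilon+Kn\mu(f^2)/d_n$, so
\begin{equation} \label{e:scale}
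\Psi\bigl(\lambda S_n(f^2)/d_n\bigr)\to\lambda^p.
\end{equation}
Thus $D_n/d_n\Rightarrow W$, and \eqref{e:diag} with $h=0$ proves (a).

(b) Let $g=ff_h-rf^2$ and $J_n=\tM(S_n(g))/d_n$. Since $0<W<\infty$ a.s., \eqref{e:ratio} shows that $\hr_n(h)\pto r$ if and only if $J_n\pto0$. By \eqref{e:lap}, this holds if $\Psi(|S_n(g)|/d_n)\to0$.

Conversely, let $J_n\pto0$. The variables $J_n$ are infinitely divisible, so the mass that their L\'evy measures put outside $[-1,1]$ tends to zero \citep[Theorem 13.14]{K97}. This mass is $\int U\bigl((d_n/|S_n(g)|)^{1/2}\bigr)d\mu$. By \eqref{e:psi} and concavity, $\psi(s)\leq K(U(s^{-1/2})+s)$ for some $K$ and all $s>0$. As $\|S_n(g)\|_1/d_n\to0$, we get $\Psi(|S_n(g)|/d_n)\to0$. The argument is the same along a subsequence.
\end{proof}

\begin{proposition} \label{p:lags}
Assume \eqref{e:RV}. Let $f$ be a kernel, $A\in\cF$ and $w_n=w_n(A)$. Suppose that $b_n\to\infty$, that $(D_n/b_n)$ is tight, and that
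$$
w_n\,\psi\Bigl(\frac n{w_nb_n}\Bigr)=O(1)\,,\qquad\int_{\{\varphi_A>n\}}\psi\bigl(S_n(f^2)/b_n\bigr)\,d\mu\to0\,.
$$
Then for every $h\geq0$,
$$
\frac1{b_n}\max_{m\leq n}\Bigl|\sum_{k=1}^mX_kX_{k+h}-r_f(h)D_m\Bigr|\pto0\,.
$$
\end{proposition}

\begin{proof}
Let $g=ff_h-r_f(h)f^2$ and $g_n^*=\max_{m\leq n}|S_m(g)|$. By \eqref{e:diag}, the maximum in the statement is at most $\tM(g_n^*)+o_P(b_n)$. So it suffices to show that $\Psi(g_n^*/b_n)\to0$.

Put $s_n=n/(w_nb_n)$. Then $s_n\to0$, because $w_n\psi(s_n)$ is bounded and $w_n\to\infty$. Since $\mu(g)=0$, Lemma \ref{l:L1} and \eqref{e:jensen} show that, for every $\epsilon>0$ and large $n$,
$$
\int_{\{\varphi_A\leq n\}}\psi(g_n^*/b_n)\,d\mu\leq w_n\psi(\epsilon s_n)\sim\epsilon^pw_n\psi(s_n)\,.
$$
Hence this integral tends to zero.

On the complement we use $g_n^*\leq2S_{n+h}(f^2)=2S_n(f^2)+2S_h(f^2)\circ T^n$. This gives
$$
\int_{\{\varphi_A>n\}}\psi(g_n^*/b_n)\,d\mu\leq2\int_{\{\varphi_A>n\}}\psi\bigl(S_n(f^2)/b_n\bigr)\,d\mu+2h\,\Psi(f^2/b_n)\,.
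$$
The first term tends to zero by assumption, and the second by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Assume (i), and let $f$ be a kernel supported by $A$. By Lemma \ref{l:occ} there is $\delta>0$ such that $\mu_n(S_n(f^2)>\delta n/w_n)\geq\delta$ for large $n$. Together with \eqref{e:dn} and \eqref{e:jensen}, this gives
$$
\delta\,w_n\psi\Bigl(\frac{\delta n}{w_nd_n}\Bigr)\leq1\leq w_n\psi\Bigl(\frac{\mu(f^2)n}{w_nd_n}\Bigr)\,.
$$
By concavity, $w_n\psi(n/(w_nd_n))\asymp1$, and \eqref{e:psi} yields the stated order of $d_n$. The sum $S_n(f^2)$ vanishes on $\{\varphi_A>n\}$, so Proposition \ref{p:lags} applies with $b_n=d_n$. Since $D_n/d_n\Rightarrow W$, we obtain (ii). Also (ii) implies (iii), because $W>0$.

Now suppose that (i) fails. We will construct the kernel described in the last sentence of the theorem, which shows that (iii) fails. There are $B\in\cF$ and an infinite set $\mathcal N$ of integers along which $w_n(B)/w_n\to0$. For large $n$, define $s_n$ by $w_n\psi(s_n)=4$; then $s_n\to0$. We claim that for every integrable $g\geq0$ supported by $A$,
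\begin{equation} \label{e:small}
\Psi\bigl(s_nw_nS_n(g)/n\bigr)\to0\quad\text{along }\mathcal N\,.
\end{equation}
To see this, fix $\epsilon>0$. For large $n\in\mathcal N$ the set $\{\varphi_B\leq n\}$ has measure at most $\epsilon w_n$. By \eqref{e:jensen}, it contributes at most $\epsilon w_n\psi(s_n\mu(g)/\epsilon)$, which tends to $4\epsilon^{1-p}\mu(g)^p$. On $\{\varphi_B>n\}$ we have $S_n(\one_B)=0$, so by Lemma \ref{l:L1} the integral of $S_n(g)$ over this set is $o(n)$. As $\mu(S_n(g)>0)\leq w_n$, this set eventually contributes at most $w_n\psi(\epsilon s_n)$, which tends to $4\epsilon^p$. Letting $\epsilon\downarrow0$ proves \eqref{e:small}.

Choose $h\geq1$ with $\mu(A\cap T^{-h}A)>0$. Put $g_0=\one_A$, $n_0=h$ and $\epsilon_1=1$. Suppose that $g_0,\dots,g_{j-1}$, $n_{j-1}$ and $\epsilon_j$ have been defined. By \eqref{e:small} we can choose $n=n_j\in\mathcal N$, $n_j>n_{j-1}$, such that the number $\lambda_j=s_nw_n/(\epsilon_jn)$ satisfies
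\begin{equation} \label{e:past}
\Psi\bigl(\lambda_jS_n(g_0+\dots+g_{j-1})\bigr)\leq1/j\,.
\end{equation}
Let $A_j$ be the set given by Lemma \ref{l:sep} for this $n$, and put $g_j=\epsilon_j(n/w_n)\one_{A_j}$. Then $\mu(g_j)\leq\epsilon_j$. The sum $S_n(\one_{A_j})$ is the indicator of a set of measure $n\mu(A_j)$, so
\begin{equation} \label{e:present}
\Psi\bigl(\lambda_jS_n(g_j)\bigr)=n\mu(A_j)\psi(s_n)\geq1\,.
\end{equation}
Finally, choose $0<\epsilon_{j+1}\leq\epsilon_j/2$ so small that $w_n\psi(2\epsilon_{j+1}\lambda_jn/w_n)\leq1/j$. By \eqref{e:jensen}, the functions constructed at later stages satisfy
\begin{equation} \label{e:future}
\Psi\Bigl(\lambda_jS_n\Bigl(\sum_{i>j}g_i\Bigr)\Bigr)\leq1/j\,.
\end{equation}

The function $f=(\sum_{j\geq0}g_j)^{1/2}$ is a kernel supported by $A$. Since $f\geq\one_A$, we have $r_f(h)>0$. Let $n=n_j$, $e=(f^2-g_j)^{1/2}$ and $e_h=e\circ T^h$. By \eqref{e:present}, $1/d_n\leq\lambda_j$. Hence \eqref{e:past} and \eqref{e:future} give $\Psi(S_n(e^2)/d_n)\leq2/j$.

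We have $f\leq g_j^{1/2}+e$, and $g_j\cdot g_j\circ T^h=0$ because $h<n_j$. So for $0<\delta<1$,
$$
0\leq ff_h\leq\delta(f^2+f_h^2)+\delta^{-1}(e^2+e_h^2)\,.
$$
Consequently,
$$
\Psi\bigl(S_n(ff_h)/d_n\bigr)\leq2\Psi\bigl(\delta S_n(f^2)/d_n\bigr)+\frac4{\delta j}\,.
$$
By \eqref{e:scale}, the right hand side tends to $2\delta^p$ as $j\to\infty$, and $\delta$ is arbitrary. Theorem \ref{t:var}(b) with $r=0$ now gives $\hr_{n_j}(h)\pto0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pde}]
Since $w_n(A)\to\infty$, we have $a_n/n\to0$. By \eqref{e:cn} and \eqref{e:psi},
\begin{equation} \label{e:cnpsi}
a_n/c_n\to0\,,\qquad\psi(a_n/c_n)\sim\frac{a_n}{\kappa n}\,.
\end{equation}
We first show that, for every kernel and every $\theta$ as in Lemma \ref{l:DK},
\begin{equation} \label{e:core}
\int_{\{\varphi_A\leq n\}}\psi\bigl(S_n^\theta(f^2)/c_n\bigr)\,d\mu\to\mu(f^2)^p\,\frac{E(L^\theta)^p}{EL(1)^p}\,.
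\end{equation}

The increasing concave functions $\psi_n(y)=\psi(ya_n/c_n)/\psi(a_n/c_n)$ converge to $y^p$, uniformly on bounded intervals. For $\epsilon>0$, the function $F_\epsilon(y)=\min(y^p,\epsilon^{p-1}y)$ is Lipschitz. For large $n$,
$$
|\psi_n(y)-F_\epsilon(y)|\leq2\epsilon^p+\epsilon y\,,\qquad y\geq0\,.
$$
Indeed, choose $K$ with $2K^{p-1}\leq\epsilon$. On $[0,K]$ the bound follows from uniform convergence. On $(K,\infty)$ both functions are at most $\epsilon y$, by concavity.

The restrictions of $(a_n/n)\mu$ to $\{\varphi_A\leq n\}$ have bounded total mass, and the integrals of $S_n^\theta(f^2)/a_n$ against them are bounded. Apply Lemma \ref{l:DK} to $F_\epsilon$ and let $\epsilon\downarrow0$. We get
$$
\frac{a_n}n\int_{\{\varphi_A\leq n\}}\psi_n\bigl(S_n^\theta(f^2)/a_n\bigr)\,d\mu\to q_\beta\,\mu(f^2)^pE(L^\theta)^p.
$$
With \eqref{e:cnpsi}, this is \eqref{e:core}.

Assume (i). By \eqref{e:diag}, $D_n/c_n\Rightarrow\mu(f^2)W$, so $\Psi(S_n(f^2)/c_n)\to\mu(f^2)^p$ by \eqref{e:lap}. Subtracting \eqref{e:core} with $\theta=\one_{(0,1]}$ gives (ii).

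Assume (ii). Since $S_n^\theta(f^2)\leq\|\theta\|_\infty S_n(f^2)$, the limit \eqref{e:core} remains valid when the integral is taken over $E$. By \eqref{e:lap},
$$
E\exp\Bigl\{-\sum_j\theta_j\frac{D_{\lfloor nt_j\rfloor}}{c_n}\Bigr\}\to\exp\Bigl\{-\mu(f^2)^p\frac{E(L^\theta)^p}{EL(1)^p}\Bigr\}=E\exp\Bigl\{-\mu(f^2)\sum_j\theta_j\cW(t_j)\Bigr\}\,.
$$
So the finite-dimensional distributions of $D_{\lfloor n\cdot\rfloor}/c_n$ converge to those of $\mu(f^2)\cW$. These processes are nondecreasing, so they converge weakly in the $M_1$ topology, and in the $J_1$ topology when the limit is continuous \citep[Chapter 12]{W02}.

If $w_n(A)\leq Kn/a_n$, then concavity and \eqref{e:cnpsi} give
$$
w_n(A)\,\psi\Bigl(\frac n{w_n(A)c_n}\Bigr)\leq\frac{Kn}{a_n}\,\psi\Bigl(\frac{a_n}{Kc_n}\Bigr)=O(1)\,.
$$
Thus Proposition \ref{p:lags} applies with $b_n=c_n$, and it yields (iii). Finally, (iii) implies (i) by evaluation at $t=1$.
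\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Suppose that $A$ has minimal wandering rate, and let $f$ be a kernel supported by $A$. Put $g=ff_h-r_f(h)f^2$, which is also supported by $A$, and use the notation of Lemma \ref{l:occ}. The points of $N$ in $\bbr\times\{\varphi_A\leq n\}$ can be listed as $(u_i,x_i)$, where the $x_i$ are i.i.d. with law $\mu_n$ and independent of $(u_i)$. The sum $\Sigma_n=\sum_iu_i^2$ is a.s. finite, and $P(\Sigma_n=0)\to0$. By Lemma \ref{l:L1},
$$
E\bigl[\tM(|S_n(g)|)\,\big|\,(u_i)\bigr]=\Sigma_n\|S_n(g)\|_1/w_n=\Sigma_n\cdot o(n/w_n)\,.
$$
Given $\epsilon>0$, Lemma \ref{l:occ} provides $\delta>0$ with $\mu_n(S_n(f^2)\leq\delta n/w_n)\leq\epsilon$ for large $n$. By Markov's inequality, with conditional probability at least $1-2\epsilon$ the points with $S_n(f^2)(x_i)\leq\delta n/w_n$ carry at most half of $\Sigma_n$. On that event $D_n\geq\Sigma_n\delta n/(2w_n)$. Hence $\tM(|S_n(g)|)/D_n\pto0$, and \eqref{e:ratio} gives \eqref{e:cons}.

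Conversely, suppose that $\liminf_nw_n(B)/w_n<1$ for some $B\in\cF$ with $B\subset A$. Choose $h\geq1$ with $\mu(A\cap T^{-h}A)>0$. Replacing $B$ by $B\cap\{\varphi_B>h\}$, we may assume that $B\cap T^{-h}B=\emptyset$. Let $f=\one_A$ and $f'=\one_A+t\one_B$. Then $r_f(h)>0$, while $r_{f'}(h)\to0$ as $t\to\infty$. Fix $t$ with $r_{f'}(h)\neq r_f(h)$. We construct an $M$ for which $f$ and $f'$ cannot both satisfy \eqref{e:cons}.

There are $\epsilon>0$ and $n_j\uparrow\infty$ such that, with $m_j=w_{n_j+h}(A)$,
$$
\mu(\varphi_A\leq n_j,\ \varphi_B>n_j+h)\geq\epsilon m_j\,,\qquad m_{j+1}\geq2m_j\,.
$$
Let $M$ be the symmetric compound Poisson random measure with
$$
\rho=\sum_j(2m_j)^{-1}(\delta_{v_j}+\delta_{-v_j})\,,
$$
where the increasing positive sequence $(v_j)$ is chosen inductively as follows. Let $X$ and $X'$ be the processes with kernels $f$ and $f'$. Let $R_k$ and $R_k'$ be the contributions to $X_k$ and $X_k'$ of the points of $N$ with $|u|\in\{v_1,\dots,v_{j-1}\}$. Take $v_j>v_{j-1}$ so large that $v_j^2\geq m_j$ and
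\begin{equation} \label{e:rest}
P\Bigl(\sum_{k=1}^{n_j+h}\bigl(R_k^2+(R_k')^2\bigr)>v_j^2/j\Bigr)\leq1/j\,.
\end{equation}
Then $\int u^2\rho(du)=\infty$.

The region $\{(u,x):|u|\geq v_j,\ \varphi_A(x)\leq n_j+h\}$ has intensity at most $2$. So with probability at least $\epsilon e^{-2}$ it contains exactly one point $(u,x)$, and this point satisfies $|u|=v_j$, $\varphi_A(x)\leq n_j$ and $\varphi_B(x)>n_j+h$. On this event,
$$
X_k=u\one_A(T^kx)+R_k\,,\qquad X_k'=u\one_A(T^kx)+R_k'\,,\qquad k\leq n_j+h\,,
$$
and $\one_A(T^kx)=1$ for at least one $k\leq n_j$. By \eqref{e:rest} and the Cauchy--Schwarz inequality, the lag $h$ sample autocorrelations of $X$ and $X'$ at time $n_j$ differ by $O(j^{-1/2})$ with probability at least $\epsilon e^{-2}-1/j$. They therefore cannot converge in probability to two different constants.
\end{proof}

\end{document}
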